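\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\fib}{\mathrm{hofib}}

\title{Decomposition and classification of unlooped gauge groups over five dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give product decompositions of the gauge groups themselves, rather than of their loop spaces, over closed oriented $5$-manifolds. They hold away from $2$ for every such manifold, and integrally when, for instance, the first homology group has odd order. They strengthen and also correct the looped decompositions of Huang, which miss a Samelson product joining the $1$-cells to the top cell. As an application we obtain a necessary and sufficient condition for two of these gauge groups to be $p$-locally equivalent. The same argument shows that gauge groups over $S^4$ are classified by the order of a Samelson product, at every prime and for every simply connected compact simple Lie group.
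\end{abstract}

\noindent\textbf{Keywords:} gauge group, $5$-manifold, homotopy decomposition, Samelson product

\noindent\textbf{MSC:} 55P15, 55P40, 55Q15, 54C35, 57R19

\tableofcontents

\section{Introduction}

Simply connected closed $5$-manifolds were classified by Barden \cite{Barden}. No such list can exist in general, since every finitely presented group is the fundamental group of a closed $5$-manifold. One may still hope to describe the spaces naturally attached to these manifolds, and gauge groups are a basic example. Their homotopy types have been studied over $S^4$ since the work of Kono \cite{Kono}, and over other $4$-manifolds by Theriault \cite{T1} and So \cite{So}.

Let us fix notation. Throughout, $M$ is a closed connected oriented $5$-manifold and $G$ is a simply connected compact simple Lie group. Except in Theorem \ref{thmS4} we assume $\pi_4(G)=0$. Principal $G$-bundles over $M$ are then classified by $H^4(M)\cong H_1(M)$, and $\G_x(M)$ denotes the gauge group of the bundle labelled by $x\in H_1(M)$. We write $P^n(c)=S^{n-1}\cup_c e^n$ and $\Omega G\{c\}=\Map^*(P^2(c),G)$, and $L^{2n+1}(c)$ is the standard lens space. Let $\epsilon$ generate $\pi_3(G)$, and let
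\[
\partial\colon G\longrightarrow \Omega^3G
\]
be adjoint to the Samelson product $\langle\epsilon,1_G\rangle$, with the sign fixed in Section \ref{secmodel}. It has finite order.

The study of dimension five was begun by Huang \cite{Huang}, for $\pi_1(M)\cong\Z/c$ and $H_2(M)\cong\Z^{m-1}$. For $M$ spin and $c$ prime to $6$, his Theorem 1.1 asserts that
\begin{equation}\label{old}
\Omega^2\G_k(M)\simeq\Omega^2\Big(\G_k(P^4(c))\times\Omega G\{c\}\times\Omega^5G\times(\Omega^2G\times\Omega^3G)^{m-1}\Big).
\end{equation}
It has a non-spin version, and his Theorem 1.2 is a version with three loops for $c$ odd and $M$ stably parallelizable. The underlying suspension splittings have since been sharpened. Amelotte, Cutler and So \cite{ACS} split $\Sigma M$ when $H_1(M)$ is torsion free. Li and Zhu \cite{LZ} split $\Sigma M$ when $H_1(M)$ has no $2$- or $3$-torsion, and $\Sigma^2M$ when it has no $2$-torsion.

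It is natural to try to remove the loops from (\ref{old}), together with the restrictions on $M$. A better suspension splitting does not suffice, because (\ref{old}) is false in general. By Poincar\'e duality, the characteristic class of a non-trivial bundle pairs non-trivially with a class of degree one. This ties the factors $\Omega G\{c\}$ and $\Omega^5G$ together through the map
\[
\delta\colon\Omega G\{c\}\longrightarrow\Omega G\xrightarrow{\ \Omega\partial\ }\Omega^4G,
\]
whose first arrow is restriction to the bottom circle.

Once this is taken into account, the loops can be removed. For odd $c$, Lemma \ref{lens} defines a class $\lambda_c\in\pi_5(P^3(c))$ with $(3,c)\lambda_c=0$ and $\Sigma\lambda_c=0$. In particular $\lambda_c=0$ if $3\nmid c$. Any $\alpha\in\pi_5(\Sigma X)$ induces $\alpha^*\colon\Map^*(X,G)\simeq\Map^*(\Sigma X,BG)\to\Omega^4G$.

\begin{theorem}\label{thmcyclic}
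Suppose that $H_1(M)\cong\Z/c$ and $H_2(M)\cong\Z^{m-1}$. Let $a\in H^1(M;\Z/c)$ be the chosen isomorphism, and put $\kappa=\langle a(\beta a)^2,[M]\rangle$, where $\beta$ is the Bockstein. If $c$ is odd, there are the following homotopy equivalences for all $k\in\Z$:
\begin{itemize}
\item if $M$ is spin,
\[
\G_k(M)\simeq\G_k(P^4(c))\times\HH_k\times(\Omega^2G\times\Omega^3G)^{m-1},
\]
where $\HH_k$ is the homotopy fibre of $k\delta+\kappa\lambda_c^*\colon\Omega G\{c\}\to\Omega^4G$;
\item if $M$ is not spin,
\[
\G_k(M)\simeq\G_k(P^4(c))\times\HH'_k\times(\Omega^2G)^{m-1}\times(\Omega^3G)^{m-2},
\]
where $\HH'_k$ is the homotopy fibre of $(k\delta+\kappa\lambda_c^*)+\eta^*\colon\Omega G\{c\}\times\Omega^3G\to\Omega^4G$.
\end{itemize}
If $c$ is even and $M$ is spin, the first equivalence holds, with $\HH_k=\fib(k\delta)$, after applying $\Omega^3_0$.
\end{theorem}

Here $\Omega^j_0$ denotes the identity component of $\Omega^j$. The next result shows that the term $k\delta$ cannot be dropped, and that no such formula covers the non-spin manifolds with $c$ even.

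\begin{proposition}\label{propsharp}
\begin{itemize}
\item[(a)] Let $M$ be as in Theorem \ref{thmcyclic} with $c$ odd. Let $p\geq5$ be a prime with $p\mid c$ and $p\nmid k$, and let $G=SU(p)$. Then $\pi_{2p-5}(\G_k(M))$ is not isomorphic to $\pi_{2p-5}$ of the product obtained by deleting the term $k\delta$. In particular, Theorems 1.1 and 1.2 of \cite{Huang} fail for $M=L^3(5)\times S^2$, $G=SU(5)$ and $k=1$.
\item[(b)] Let $c$ be even and $j\geq0$. For $G=SU(n)$ with $n$ large, $\Omega^j_0\G_0(P^4(c))$ is not a retract of $\Omega^j_0\G_0(L^5(c))$.
\end{itemize}
\end{proposition}

The gap in \cite{Huang} lies in the proof of its Proposition 2.2. There the loop space of a non-trivial component of $\Map^*(M,BG)$ is identified with a space of maps out of $\Sigma M$.

We turn to arbitrary fundamental groups. Write
\[
H=H_1(M)/(\text{$2$-primary torsion})=\bigoplus_i\Z/c_i,\qquad H_2(M)\cong\Z^b\oplus\bigoplus_j\Z/t_j,
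\]
where each $c_i$ is odd or zero and each $t_j$ is a prime power. Let $a_i\in H^1(M;\Z/c_i)$ be the coordinates, and let the integer $x_i$ represent $a_i(x)$. Put $(A_i,Q_i)=(P^2(c_i),P^4(c_i))$ if $c_i\neq0$, and $(A_i,Q_i)=(S^1,S^4)$ if $c_i=0$. Define
\[
A=\bigvee_iA_i,\qquad Q=\bigvee_iQ_i,\qquad V=\bigvee_b(S^2\vee S^3)\vee\bigvee_jP^3(t_j).
\]
Since $H^4(Q)=H$, the class $x$ also labels a bundle over $Q$. With $\iota_i\colon S^1\to A$ the bottom circles, set
\[
\delta_x=\sum_ix_i\,(\Omega\partial\circ\iota_i^*)\colon\Map^*(A,G)\to\Omega^4G,\qquad
\lambda_M=\sum_{c_i\neq0}\langle a_i(\beta a_i)^2,[M]\rangle\,\lambda_{c_i}\in\pi_5(\Sigma A).
\]
We consider two situations.
\begin{itemize}
\item[(I)] $M$ is arbitrary, and we localize at a set of odd primes.
\item[(II)] $H_1(M)$ has no $2$-torsion, $u^2=0$ for all $u\in H^2(M;\Z/2)$, and we do not localize.
\end{itemize}
In (II), the condition on squares is automatic if $M$ is spin or $H_1(M)$ is finite.

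If $M$ is non-spin in case (II), let $t$ be the least order of a class in $H_2(M)$ on which $w_2$ is non-zero. Let $U$ be a summand $P^3(t)$ of $V$, or a summand $S^3$ if $t=\infty$. Let $\omega\in\pi_5(\Sigma U)$ be a class that projects to $\eta$ on the top cell. In all other cases put $U=*$ and $\omega=0$. Write $V=U\vee V'$.

\begin{theorem}\label{thmgeneral}
In cases {\rm(I)} and {\rm(II)} there is, for every $x\in H_1(M)$, a homotopy equivalence
\[
\G_x(M)\simeq\G_x(Q)\times\HH_x\times\Map^*(V',G),
\]
where $\HH_x$ is the homotopy fibre of
\[
(\delta_x+\lambda_M^*)+\omega^*\colon\Map^*(A,G)\times\Map^*(U,G)\longrightarrow\Omega^4G.
\]
\end{theorem}

Our application is to the classification problem. Theorem 1.3 of \cite{Huang} gives a sufficient condition for the double or triple loop spaces of $\G_k(M)$ and $\G_l(M)$ to be $p$-locally equivalent, and Huang asks whether looping is needed. For $j=0,1$, let $d_j(x)$ be the order of
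\[
x\otimes\Omega^j\partial\in H_1(M)\otimes[\Omega^jG,\Omega^{j+3}G].
\]
We write $\nu_p$ for the $p$-adic valuation and $(k,d)$ for the greatest common divisor.

\begin{theorem}\label{thmclass}
Let $M$ be arbitrary, $x\in H_1(M)$ and $k,l\in\Z$. Let $p$ be an odd prime.
\begin{itemize}
\item[(a)] If $p\geq5$ or $\lambda_M=0$, then $\G_{kx}(M)\simeq_{(p)}\G_{lx}(M)$ if and only if $\nu_p((k,d_0(x)))=\nu_p((l,d_0(x)))$.
\item[(b)] If $H_1(M)$ is finite, then $\Omega\G_{kx}(M)\simeq_{(p)}\Omega\G_{lx}(M)$ if and only if $\nu_p((k,d_1(x)))=\nu_p((l,d_1(x)))$.
\end{itemize}
\end{theorem}

If $H_1(M)\cong\Z/c$ and $x=1$, this compares all bundles over $M$. Then $d_1(1)\mid d_0(1)\mid c$, and $d_0(1)$ is the order of the connecting map for $P^4(c)$ used in \cite{Huang}. For $c$ odd, all bundles are trivial at $2$. So Huang's classification statement is true despite Proposition \ref{propsharp}. Moreover, unless $p=3$ and $\lambda_M\neq0$, it holds with no loops and its condition is also necessary.

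Necessity comes from a general converse to a lemma of Theriault \cite[Lemma 3.1]{T2}, which applies to the classical case as well.

\begin{theorem}\label{thmS4}
Let $G$ be any simply connected compact simple Lie group, $N$ the order of $\partial$, and $p$ any prime. Then $\G_k(S^4)\simeq_{(p)}\G_l(S^4)$ if and only if $\nu_p((k,N))=\nu_p((l,N))$.
\end{theorem}

The ``if'' part is Theriault's lemma. The ``only if'' part was proved by Kishimoto, Kono and Tsutaya \cite{KKT} when $p$ is large compared with the rank; see \cite[Section 2]{HKST} for the range. At small primes it has been treated one group at a time, as in \cite{Kono,HK,T2,Kameko}.

Two points remain open. When $H_1(M)$ has $2$-torsion we have no unlooped $2$-primary product decomposition. When $p=3$ we do not know whether the hypothesis $\lambda_M=0$ can be removed from Theorem \ref{thmclass}(a).

The paper is arranged in the following way. Section \ref{secmodel} gives a splitting criterion that is valid for non-trivial bundles. Section \ref{secsusp} constructs the maps needed to apply it. Section \ref{secdecomp} proves Theorems \ref{thmcyclic} and \ref{thmgeneral} and Proposition \ref{propsharp}. Section \ref{secfibre} studies the fibres of the multiples of a map, and Section \ref{secclass} deduces Theorems \ref{thmclass} and \ref{thmS4}.

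\section{A splitting criterion for gauge groups over five manifolds}\label{secmodel}

In this section we describe the based gauge group as a space of maps out of a twisted suspension of $M$, and we compute the twisting.

Fix a subring $R\subset\Q$. Let $B$ be the $R$-localization of $BG$, write $G$ also for $\Omega B$, and regard $\epsilon$ also as a map $S^4\to B$. For a finite complex $X$ and a based map $f\colon X\to B$, put
\[
\G(X)=\Omega(\Map(X,B),f),\qquad\G^*(X)=\Omega(\Map^*(X,B),f).
\]
For $R=\Z$ the first space is equivalent to the gauge group \cite{Gottlieb,AB}. In general it is the loop space of the localized classifying space of the gauge group \cite{HMR}, and this is what we mean by the localized gauge group. The map $B\to K(R,4)$ is $6$-connected, so
\begin{equation}\label{bundles}
[M,B]\cong H^4(M;R)\cong H_1(M)\otimes R.
\end{equation}
By \cite[Theorem 2.4]{Wall} we may write $M\simeq M^\circ\cup_\phi e^5$, where $M^\circ$ is a finite complex of dimension at most $4$ with one vertex. The inclusion $M^\circ\to M$ is a cohomology isomorphism in degrees at most $4$, with any constant coefficients.

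Let $X$ be a finite complex with one vertex, $s\colon X\to S^4$ a cellular map, and $n\geq1$. Define
\[
E_n(X)=S^4\cup_s\big((X\times S^n)/(*\times S^n)\big),
\]
where the gluing is along $X\times*$. There is a retraction $r\colon E_n(X)\to S^4$ induced by $s$, and a collapse $\varpi\colon E_n(X)\to E_n(X)/S^4=\Sigma^nX$. For a space $E\supset S^4$, let $\Map_\epsilon(E,B)$ be the space of extensions of $\epsilon$. For the map $f=\epsilon s$, adjunction gives
\begin{equation}\label{model}
\Omega^{n-1}\G^*(X)=\Map_\epsilon(E_n(X),B).
\end{equation}

\begin{lemma}\label{attach}
Let $s\colon M\to S^4$ be cellular, and let the loop $\gamma\colon S^1\to M^\circ$ be Poincar\'e dual to the pullback of the generator of $H^4(S^4)$. There is a homotopy equivalence $e\colon E_n(M^\circ)\to S^4\vee\Sigma^nM^\circ$ under $S^4$, covering the identity of $\Sigma^nM^\circ$ up to homotopy, which takes the attaching map of the top cell of $E_n(M)$ to
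\[
\Sigma^n\phi\pm[\jmath,\Sigma^n\gamma].
\]
Here $\jmath$ is the inclusion of $S^4$, and the sign depends only on $n$.
\end{lemma}

\begin{proof}
Put $Y=\Sigma^nM^\circ$. The pair $(S^4\times Y,S^4\vee Y)$ is $(n+4)$-connected, and $E_n(M^\circ)$ has dimension at most $n+4$. So $(r,\varpi)$ deforms, relative to $S^4$, to a map $e$ into the wedge. This is a homology isomorphism of simply connected complexes, and hence a homotopy equivalence under $S^4$.

Let $\Phi$ be the attaching map of the top cell. We have
\[
\pi_{n+4}(S^4\vee Y)=\pi_{n+4}(S^4)\oplus\pi_{n+4}(Y)\oplus\pi_{n+5}(S^4\times Y,S^4\vee Y).
\]
By the Hurewicz theorem the last summand is $H_{n+5}(S^4\wedge Y)\cong\pi_{n+1}(Y)\cong H_1(M)$, and it is embedded by $z\mapsto\pm[\jmath,z]$. The first component of $e\Phi$ vanishes because $r$ extends over $E_n(M)$. The second is $\varpi\Phi=\Sigma^n\phi$.

To compute the third component we may replace $Y$ by $\Sigma^nM$, which does not change that summand. The component is then the image of the top homology class under the map $E_n(M)/S^4\to S^4\wedge\Sigma^nM$ induced by $(r,\varpi)$. This map is the $n$-fold suspension of
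\[
M\xrightarrow{\ \Delta\ }M\wedge M\xrightarrow{\ s\wedge1\ }S^4\wedge M.
\]
By the definition of the cap product, the latter sends $[M]$ to $\pm[S^4]\otimes[\gamma]$.
\end{proof}

\begin{lemma}\label{whitehead}
Let $w\colon S^{n+4}\to S^4\vee S^{n+1}$ be the Whitehead product of the inclusions. The map $\Omega^{n+1}B\to\Omega^{n+4}B$ given by $u\mapsto(\epsilon\vee u)\circ w$ is homotopic to $\pm\Omega^n\partial$.
\end{lemma}

\begin{proof}
Up to sign, $w$ is adjoint to the commutator of the inclusions of $S^3$ and $S^n$ in $\Omega(S^4\vee S^{n+1})$. The map $\Omega(\epsilon\vee u)$ strictly preserves products and inverses of loops, and it depends continuously on $u$. Hence the adjoint of our map, pulled back to $(S^3\times S^n)\wedge(\Omega^nG)_+$, is homotopic up to sign to $(y,z,u)\mapsto[\epsilon(y),u(z)]$. The same is true of $\Omega^n\partial$. The pullback is injective on homotopy classes of maps into $G=\Omega B$, since $\Sigma(S^3\times S^n)\to S^{n+4}$ has a section.
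\end{proof}

We choose the sign of $\partial$ so that, for $n=1$, the product of the signs in these two lemmas is $+1$. The following criterion takes the place of \cite[Proposition 2.2]{Huang}. The idea of passing from a suspension splitting to a gauge group splitting goes back to \cite{T1,So}.

\begin{proposition}\label{criterion}
Let $Q$ and $W$ be finite complexes with one vertex, and let $g\colon M\to Q$ and $s\colon Q\to S^4$ be cellular maps. Let $\gamma$ be the loop of Lemma \ref{attach} for $sg$, and suppose that $[\gamma]=x$ in $H_1(M)\otimes R$. Let $h\colon\Sigma^nM^\circ\to\Sigma^nW$ be a map such that
\[
((\Sigma^ng)_*,h_*)\colon\widetilde H_*(\Sigma^nM^\circ;R)\longrightarrow\widetilde H_*(\Sigma^nQ;R)\oplus\widetilde H_*(\Sigma^nW;R)
\]
is an isomorphism. Let $F$ be the homotopy fibre of
\[
\Map^*(\Sigma^nW,B)\longrightarrow\Omega^{n+4}B,\qquad u\longmapsto u\circ h\circ\Sigma^n\phi\ \pm\ \Omega^n\partial(u\circ h\circ\Sigma^n\gamma),
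\]
where the sign depends only on $n$ and is $+$ for $n=1$. Form $\G(Q)$ using $\epsilon s$.

If $n=1$, then $\G_x(M)\simeq\G(Q)\times F$. For any $n$ and any component $F_0$ of $F$, we have $\Omega_0^{n-1}\G_x(M)\simeq\Omega_0^{n-1}\G(Q)\times F_0$.
\end{proposition}

\begin{proof}
By (\ref{bundles}) we may use $\epsilon sg$ to form $\G_x(M)$. Let $E'$ be obtained from $S^4\vee\Sigma^nW$ by attaching an $(n+5)$-cell along $(1\vee h)e\Phi$. Lemmas \ref{attach} and \ref{whitehead} give $\Map_\epsilon(E',B)\simeq F$. The map $(1\vee h)e$ extends to a map $\pi\colon E_n(M)\to E'$ of degree one on the top cell.

Pinching $S^n$ gives the first arrow in the composite
\[
\Psi\colon E_n(M)\longrightarrow E_n(M)\cup_{S^4}E_n(M)\xrightarrow{\ E_n(g)\cup\pi\ }E_n(Q)\cup_{S^4}E'.
\]
This composite sends $E_n(M^\circ)$ into $E_n(Q)\vee\Sigma^nW$, where it induces $((\Sigma^ng)_*,h_*)$ on homology relative to $S^4$. It has degree one on the remaining cell. So $\Psi$ is an $R$-homology isomorphism. Since $B$ is $R$-local, $\Psi$ induces an equivalence on $\Map_\epsilon(-,B)$. By (\ref{model}) this equivalence is
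\[
\Omega^{n-1}\G^*(Q)\times F\longrightarrow\Omega^{n-1}\G^*(M),\qquad(\ell,v)\longmapsto g^*\ell\cdot\pi^*v,
\]
where the dot is the loop product.

The same formula defines a map $\Omega^{n-1}\G(Q)\times F\to\Omega^{n-1}\G_x(M)$. Both sides fibre over $\Omega^nB$ by evaluation at the base point. Our map covers the self-equivalence of $\Omega^nB$ that multiplies by the constant loop, and we have just shown that it is an equivalence on the fibres over the constant loop. It is therefore an equivalence over the identity component of $\Omega^nB$. This proves both claims, since $\Omega B$ is connected and all components of $\Omega^{n-1}\G_x(M)$ are equivalent.
\end{proof}

\section{The suspended attaching map of the top cell}\label{secsusp}

We now construct the maps $g$ and $h$. When $H_1(M)$ has no $2$- or $3$-torsion, the resulting splitting of $\Sigma M$ is contained in \cite{LZ}; see also \cite{ACS}. We give a direct construction, because we need control of the maps and of the $3$-primary term.

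Let $\iota$ and $q$ denote the bottom inclusion and the pinch map of a Moore space. We use the following standard facts; see \cite[Lemma 2.2]{ACS}.
\begin{itemize}
\item If $t$ is odd, then $\pi_4(P^4(t))=\pi_5(P^4(t))=0$.
\item If $t$ is even, then $\pi_4(P^4(t))\cong\Z/2$ is generated by $\iota\eta$, and $q_*\colon\pi_5(P^4(t))\to\pi_5(S^4)$ is onto with kernel $\{0,\iota\eta^2\}$. The group $\pi_5(P^4(t))$ is $(\Z/2)^2$ if $4\mid t$, and $\Z/4$ otherwise. Both groups are stable.
\end{itemize}
Note also that $f\mapsto f\circ\Sigma\phi$ is a homomorphism, since $\Sigma\phi$ is a suspension.

\subsection{Lens spaces and spin manifolds}

Let $L=K(\Z/c,1)$ have its usual cell structure, with skeleta $L^i$, so that $L^2=P^2(c)$. Orient $L^5$ so that $\langle a(\beta a)^2,[L^5]\rangle=1$ for the standard class $a$. Let $\phi_L\colon S^4\to L^4$ attach its top cell.

A class $a\in H^1(M;\Z/c)$ is represented by a cellular map $a\colon(M,M^\circ)\to(L^5,L^4)$. If $D$ is its degree, then naturality and the relative Hurewicz theorem give
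\begin{equation}\label{degree}
D\equiv\langle a(\beta a)^2,[M]\rangle\pmod c,\qquad\Sigma a\circ\Sigma\phi=D\,\Sigma\phi_L.
\end{equation}

\begin{lemma}\label{lens}
Let $c$ be odd. There is a map $\rho\colon\Sigma L^4\to P^3(c)$ inducing the identity on $H_2$. The class $\lambda_c=\rho\circ\Sigma\phi_L$ does not depend on $\rho$, and it satisfies $(3,c)\lambda_c=0$ and $\Sigma\lambda_c=0$.
\end{lemma}

\begin{proof}
We use power maps, as in Holzsager's splitting \cite{Holzsager}. Let $\psi_j\colon L\to L$ be a cellular map inducing $j$ on $\pi_1$. It induces $j^i$ on $H_{2i-1}(L)$. The self-map $1-\Sigma\psi_{-1}$ of $\Sigma L^4$ is therefore an isomorphism on $H_2$ and zero on $H_4$. Its telescope is equivalent to $P^3(c)$, and this gives $\rho$.

Suppose that $f\colon\Sigma L^4\to P^3(c)$ is zero on $H_2$. Then it factors through $\Sigma(L^4/L^1)$. Away from $2$ this space is $S^3\vee P^5(c)$, whose $\pi_5$ vanishes away from $2$. Since $\pi_5(P^3(c))$ has odd order, $f\circ\Sigma\phi_L=0$. It follows that any $f$ inducing multiplication by $j$ on $H_2$ satisfies $f\circ\Sigma\phi_L=j\lambda_c$. In particular $\lambda_c$ is independent of $\rho$, and $c\lambda_c=0$.

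Now take $f=\rho\circ\Sigma\psi_2$. The degree of $\psi_2$ on $L^5$ is $8$ modulo $c$, so $2\lambda_c=8\lambda_c$. Hence $(3,c)\lambda_c=0$.

The last claim also follows from \cite[Lemma 2.3]{LZ}, but here is a direct proof. The map $P^4(c)\to K(\Z/c,3)$ is $6$-connected, so $\pi_6(P^4(c))\cong H_7(K(\Z/c,3))$. Under this isomorphism $\Sigma\lambda_c$ corresponds to $\pm\sigma^2[L^5]$, where $\sigma$ is the homology suspension. Modulo $c$, the class $[L^5]$ is a Pontryagin product of classes of degrees $1$ and $4$ in $H_*(L;\Z/c)$. Since $\sigma$ kills products, the integral class $\sigma[L^5]$ is divisible by $c$. On the other hand, the map $\Sigma K(\Z/c,2)\to K(\Z/c,3)$ has order $c$, so $c$ annihilates its image in reduced homology. Thus $\sigma^2[L^5]=0$.
\end{proof}

The next lemma is a form of the Gitler--Stasheff argument used in \cite{Huang}.

\begin{lemma}\label{spin}
Let $M$ be spin, with $1$-skeleton $M^1$.
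\begin{itemize}
\item[(a)] The stable class of $\phi$ lies in the image of $\pi_4^s(M^1)\to\pi_4^s(M^\circ)$.
\item[(b)] If $H_1(M)$ or $H_2(M)$ has no $2$-torsion, then $u^2=0$ for all $u\in H^2(M;\Z/2)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The manifold has a fundamental class in spin bordism, smooth or topological as appropriate. The cofibre of the unit map of that Thom spectrum is $3$-connected, and $M/M^1$ is $1$-connected, so their smash product is $5$-connected. Hence the fundamental class lifts to $\pi_5^s(M/M^1)$. This says that $\phi$ vanishes in $\pi_4^s(M^\circ/M^1)$.

(b) For $v\in H^1(M;\Z/2)$, the Wu formula gives $0=Sq^2(vu)=vu^2+Sq^1v\,Sq^1u$. Under either hypothesis one of $v,u$ is the reduction of an integral class. So $vu^2=0$ for all $v$, and $u^2=0$ by duality.
\end{proof}

\subsection{One suspension}

Let $A$, $Q$ and $V=U\vee V'$ be as in the introduction. We have $1/2\in R$ in case (I), and $R=\Z$ in case (II).

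\begin{proposition}\label{maps}
In cases {\rm(I)} and {\rm(II)} there are maps $g\colon M\to Q$ and $h\colon\Sigma M^\circ\to\Sigma(A\vee V)$ such that:
\begin{enumerate}
\item the composite $H=H^4(Q)\xrightarrow{g^*}H^4(M)\cong H_1(M)\to H$ is the identity;
\item on $H_2$, the map $h$ induces the projection $H_1(M)\to H$;
\item $((\Sigma g)_*,h_*)$ is an isomorphism on $\widetilde H_*(\Sigma M^\circ;R)$;
\item $h\circ\Sigma\phi=\lambda_M+\omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The map $g$.} Choose a splitting $H\to H^4(M)$. A generator of infinite order is represented by a map $M\to S^4$. A generator of odd order $c_i$ is the Bockstein of a class in $H^3(M;\Z/c_i)$, which is represented by a map $M\to P^4(c_i)$. Both statements hold because $S^4\to K(\Z,4)$ and $P^4(c_i)\to K(\Z/c_i,3)$ are $5$-connected. The product of these maps deforms into the $5$-skeleton of $\prod Q_i$, which is $Q$.

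The map $h$ will be a sum of maps, one into each summand of $\Sigma(A\vee V)$.

\emph{The summands of $A$.} If $c_i=0$, use the suspension of $a_i\colon M\to S^1$, which kills $\Sigma\phi$. If $c_i\neq0$, use $\rho\circ\Sigma a_i$. By (\ref{degree}) these maps together send $\Sigma\phi$ to $\lambda_M$. They give (2). Modulo $2$-torsion, they account for $H^1(M)$ and for the torsion of $H^2(M)$.

\emph{The summands of $V$.} Choose a basis of $H^2(M)$ modulo torsion, and a basis of $H^3(M)\cong H_2(M)$ adapted to its cyclic decomposition. These elements correspond to the summands $V_\alpha$ of $V$. We want maps $f_\alpha\colon\Sigma M^\circ\to\Sigma V_\alpha$ that pull the generator of integral cohomology back to the suspension of the chosen element.

If $V_\alpha=S^3$ there is no obstruction. If $V_\alpha=S^2$, let $z\in H^2(M)$ be the chosen element. If $V_\alpha=P^3(t)$, let $z\in H^2(M;\Z/t)$ have the chosen element as its Bockstein. In these two cases we must lift the suspension of $z$ along the bottom Postnikov map of $\Sigma V_\alpha$. Since $\dim\Sigma M^\circ\leq5$, the only obstruction lies in $H^5(\Sigma M^\circ;\pi_4(\Sigma V_\alpha))$. It is zero for odd $t$, and otherwise it is the suspension of $Sq^2z=z^2$ modulo $2$.

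In case (I), the obstruction vanishes for $2z$. Realize twice each chosen element, and then multiply each resulting map by $4$. These maps kill $\Sigma\phi$, since $4\pi_5(\Sigma V_\alpha)=0$.

In case (II), all the obstructions vanish by hypothesis. Suppose first that $M$ is spin. Each $f_\alpha$ is null on $\Sigma M^1$, so $f_\alpha\circ\Sigma\phi$ is stably trivial by Lemma \ref{spin}. It is then trivial, because $\pi_5(\Sigma V_\alpha)$ is stable.

Suppose next that $M$ is not spin. As $H_1(M)$ has no $2$-torsion, $w_2$ is non-zero on $H_2(M)\cong H^3(M)$. Following Barden \cite{Barden}, we adjust the basis before choosing the maps. Among the basis elements on which $w_2\neq0$, take one of least order and subtract it from the others. This preserves orders. Now $w_2$ is non-zero on just one basis element, and its summand is $U$.

For a $3$-dimensional summand $V_\alpha$, the projection of $f_\alpha\circ\Sigma\phi$ to $\pi_5(S^4)$ is detected by $Sq^2$ on the corresponding class of $H^3(M)$. By the Wu formula it is $\eta$ exactly when $V_\alpha=U$. Thus each $f_\alpha\circ\Sigma\phi$ differs from its required value, $\omega$ or $0$, by at most $\iota\eta^2$, where $\iota\colon S^3\to\Sigma V_\alpha$ is the bottom cell. Where this error occurs, add to $f_\alpha$ the composite
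\[
\Sigma M^\circ\xrightarrow{\ f_U\ }\Sigma U\longrightarrow S^4\xrightarrow{\ \eta\ }S^3\xrightarrow{\ \iota\ }\Sigma V_\alpha.
\]
This removes the error and does not change the map in cohomology.

Let $h$ be the sum of all the maps constructed. Then (4) holds. By construction, $\Sigma g$ and $h$ together induce an isomorphism on reduced integral cohomology tensored with $R$. All the complexes are finite, so (3) follows.
\end{proof}

\subsection{Spin manifolds when $c$ is even}

\begin{proposition}\label{even}
Let $M$ be spin, with $H_1(M)\cong\Z/c$ for an even $c$ and $H_2(M)\cong\Z^{m-1}$. Put $W=P^2(c)\vee\bigvee_{m-1}(S^2\vee S^3)$. There are maps $g\colon M\to P^4(c)$ and $h\colon\Sigma^4M^\circ\to\Sigma^4W$, inducing the chosen identifications of $H^4(M)$ and $H_1(M)$ with $\Z/c$, such that $((\Sigma^4g)_*,h_*)$ is an isomorphism on $\widetilde H_*(\Sigma^4M^\circ)$ and $h\circ\Sigma^4\phi=0$.
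\end{proposition}

\begin{proof}
The generator of $H^4(M)$ is realized by a map $M^\circ\to P^4(c)$, for dimension reasons. This map extends over $M$ by Lemma \ref{spin}(a), since $\pi_4(P^4(c))$ is stable. This defines $g$.

The space $\Sigma^4W$ is $4$-connected and $\dim\Sigma^4M^\circ\leq8$. By the Freudenthal theorem we may therefore construct $h$, and check that it kills $\phi$, in the stable category. Using Lemma \ref{spin}, the maps to the spheres are obtained as in Proposition \ref{maps}. It remains to find a stable map $f\colon M^\circ\to P^2(c)$ that induces $a$ on $H_1$ and satisfies $f\phi=0$.

As $L^3$ is parallelizable, it splits stably as $P^2(c)\vee S^3$. Let $C=P^2(c)\cup_\zeta e^4$ be the cofibre of the resulting stable map $S^3\to L^4$. Since $Sq^2$ is non-zero on $H^2(L;\Z/2)$, we have $q\zeta=\eta$. Let $a'$ be the composite $M^\circ\to L^4\to C$.

The projection of $a'$ to $S^4$ represents $\pm(\beta a)^2\in H^4(M^\circ)\cong\Z/c$. This class is divisible by $2$, by Lemma \ref{spin}(b). If $4\mid c$, then $2\zeta=0$. If $4\nmid c$, then the class is divisible by $4$, and $4\zeta=0$. In either case its composite with $\Sigma\zeta$ is null. So $a'$ lifts to a map $f\colon M^\circ\to P^2(c)$, which induces $a$ on $H_1$.

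Next, $2\phi_L=0$ stably. To see this, pull the circle bundle $L^5\to\mathbb{C}P^2$ back along a map $S^2\times S^2\to\mathbb{C}P^2$ of degree $2$. The total space is stably parallelizable and maps to $L^5$ with degree $2$, so $2[L^5]$ is stably spherical.

The degree $D$ in (\ref{degree}) is even, so $a'\phi=0$. Hence $f\phi\in\{0,\zeta\eta\}$. By Lemma \ref{spin}(a), $f\phi$ factors through the bottom cell, so $qf\phi=0$. Since $q\zeta\eta=\eta^2\neq0$, we conclude that $f\phi=0$.
\end{proof}

\section{Homotopy decompositions of the gauge groups}\label{secdecomp}

The decompositions now follow by combining the last two sections.

\begin{proof}[Proof of Theorem \ref{thmgeneral}]
Take $g$ and $h$ from Proposition \ref{maps}. Let $s\colon Q\to S^4$ be $x_i$ times the pinch map on each $Q_i$. The loop $\gamma$ dual to $sg$ represents $x$ modulo $2$-primary torsion, and hence represents $x$ in $H_1(M)\otimes R$. By the Hurewicz theorem, $h\circ\Sigma\gamma=\sum x_i\Sigma\iota_i$.

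Apply Proposition \ref{criterion} with $n=1$ and $W=A\vee U\vee V'$. Since $\Omega\partial$ is a loop map, the map whose fibre is $F$ is $(\delta_x+\lambda_M^*)+\omega^*$. It does not involve the factor $\Map^*(V',G)$. So $F\simeq\HH_x\times\Map^*(V',G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcyclic}]
If $c$ is odd, then $H^4(M;\Z/2)=0$ and we are in case (II). Here $A=P^2(c)$, $Q=P^4(c)$, $\delta_x=k\delta$ and $\lambda_M=\kappa\lambda_c$. If $M$ is not spin, then $U=S^3$ and $\omega=\eta$. So both equivalences are instances of Theorem \ref{thmgeneral}.

If $c$ is even and $M$ is spin, apply Proposition \ref{criterion} with $n=4$ to the maps of Proposition \ref{even} and to $s=kq$. Then $F\simeq\Omega^3\big(\fib(k\delta)\times(\Omega^2G\times\Omega^3G)^{m-1}\big)$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propsharp}]
(a) Localize at $p$, so that $\lambda_c$ and $\eta$ vanish and $\HH'_k\simeq\HH_k\times\Omega^3G$. Finitely generated $\Z_{(p)}$-modules cancel from direct sums. So it suffices to show that $\pi_{2p-5}(\HH_k)\not\cong\pi_{2p-5}(\HH_0)$.

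The space $\Omega G\{c\}$ is the fibre of the $c$-th power map of $\Omega G$. Hence $\HH_k$ is the fibre of $(c,k\Omega\partial)\colon\Omega G\to\Omega G\times\Omega^4G$. This gives an exact sequence
\[
\pi_{2p-3}(G)\xrightarrow{\ (c,\,k\partial_*)\ }\pi_{2p-3}(G)\oplus\pi_{2p}(G)\longrightarrow\pi_{2p-5}(\HH_k)\longrightarrow\pi_{2p-4}(G)=0.
\]
By Bott \cite{Bott}, the Samelson product of generators of $\pi_3(SU(p))$ and $\pi_{2p-3}(SU(p))$ is $(p-2)!$ times a generator of $\pi_{2p}(SU(p))\cong\Z/p!$. So $\partial_*\colon\Z_{(p)}\to\Z/p$ is onto. With $r=\nu_p(c)\geq1$ we obtain
\[
\pi_{2p-5}(\HH_k)\cong\Z/p^{r+1},\qquad\pi_{2p-5}(\HH_0)\cong\Z/p^r\oplus\Z/p.
\]
As $2p-5\geq5$, this difference survives two or three loopings. Finally, $L^3(5)\times S^2$ is parallelizable, has one top cell, and has $\pi_1\cong\Z/5$ and $H_2\cong\Z$. So it satisfies the hypotheses of both theorems of \cite{Huang}.

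(b) Choose an odd $i>\max(j,1)$ and let $2n>i+5$. For a complex $X$ of dimension at most $5$, Bott periodicity gives $\pi_i(\G_0(X))=\pi_i(\Map(X,SU(n)))\cong K^0(X)$. Now $K^0(P^4(c))\cong\Z\oplus\Z/c$, while
\[
K^0(L^5(c))\cong\Z[y]/\big(y^3,(1+y)^c-1\big)
\]
by \cite[Section 2.7]{Atiyah}. The reduced group has generators $y,y^2$ and relations $cy+\binom c2y^2=0$ and $cy^2=0$. For even $c$ it is $\Z/2c\oplus\Z/(c/2)$. Comparing $2$-primary parts shows that $\Z/c$ is not a direct summand.
\end{proof}

\section{Homotopy fibres of the multiples of a map}\label{secfibre}

In this section we distinguish fibres by counting homotopy classes of maps into them. Counting maps from all finite test objects is an idea of Lov\'asz \cite{Lovasz}. For gauge groups, individual test complexes have been used in \cite{HK} and in later work.

Fix a prime $p$. We say that a pointed space is of \emph{finite type} if its base component is simple and its homotopy groups are finitely generated $\Z_{(p)}$-modules. A \emph{test complex} is a finite connected pointed complex $X$ with $\widetilde H_*(X;\Q)=0$. Let $n_X(Z)$ be the number of based homotopy classes of maps $X\to Z$. It is multiplicative in $Z$, and by obstruction theory it is finite when $Z$ is of finite type.

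Throughout the section, $Z$ is of finite type and $Y$ is a double loop space of finite type.

\begin{lemma}\label{count}
Let $f\colon Z\to Y$ be a based map, let $k\mid l$, and let $X$ be a test complex. Then
\[
n_X(\fib(kf))\leq n_X(\fib(lf))<\infty.
\]
If equality holds, then every $g\colon X\to Z$ with $l(fg)=0$ satisfies $k(fg)=0$.
\end{lemma}

\begin{proof}
The space $\Map^*(X,\fib(kf))$ is the fibre of $kf_*\colon\Map^*(X,Z)\to\Map^*(X,Y)$. For $g\colon X\to Z$, let $I_g$ be the image of
\[
f_*\colon\pi_1(\Map^*(X,Z),g)\longrightarrow\pi_1(\Map^*(X,Y),fg)\cong[\Sigma X,Y],
\]
where the isomorphism is given by translation. Since $\Map^*(X,Y)$ is a double loop space, the corresponding image for $kf$ is $kI_g$. The exact sequence of the fibration gives
\[
n_X(\fib(kf))=\sum_{g\in[X,Z],\ k(fg)=0}\big|[\Sigma X,Y]/kI_g\big|.
\]
The sets $[X,Z]$ and $[\Sigma X,Y]$ are finite. On passing from $k$ to $l$, no term decreases and the index set can only grow. Equality therefore forces the two index sets to agree.
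\end{proof}

\begin{lemma}\label{extend}
Let $S$ be a connected space whose homotopy groups are all torsion and whose fundamental group is solvable. Every based map from a finite connected complex $K$ to $S$ extends over some test complex containing $K$.
\end{lemma}

\begin{proof}
A finitely generated solvable torsion group is finite. So the kernel of $\pi_1(K)\to\pi_1(S)$ has finite index and is finitely generated. Kill it by finitely many $2$-cells and extend the map. From now on the fundamental group is finite, so all homotopy groups are finitely generated.

Fix $n>\max(\dim K,2)$. For $i=2,\dots,n-1$ in turn, attach $(i+1)$-cells along non-zero multiples of generators of $\pi_i$, chosen so that they vanish in $S$. We obtain a finite complex $K'\to S$ of dimension at most $n$, with $\pi_i(K')$ finite for $i<n$.

Apply the rational Hurewicz theorem to the universal cover of $K'$, and then the transfer. This shows that $\widetilde H_*(K';\Q)$ is concentrated in degree $n$ and is spanned by spherical classes. Choose a spherical basis, and attach $(n+1)$-cells along non-zero multiples of it that vanish in $S$. The result is a test complex.
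\end{proof}

\begin{proposition}\label{detect}
Let $Z$ be simply connected. Suppose that $Z$ is the localization of a finite complex, or that the homotopy groups of $Y$ are finite. Let $\alpha\colon Z\to Y$ be a based map such that, for every map $g$ from a test complex to $Z$,
\begin{equation}\label{hyp}
p(\alpha g)=0\quad\Longrightarrow\quad\alpha g=0.
\end{equation}
Then $\alpha$ is null homotopic.
\end{proposition}

\begin{proof}
We may assume that $Y$ is connected. Let $\tau Z$ and $\tau Y$ be the homotopy fibres of the rationalization maps, and let $\alpha'\colon\tau Z\to\tau Y$ be induced by $\alpha$. The homotopy groups of $\tau Z$ and $\tau Y$ are abelian $p$-torsion groups, and $\tau Z$ is connected. The map $\tau Y\to Y$ is a double loop map. It is injective on $[X,-]$ for every test complex $X$, since $[X,\Omega Y_\Q]=0$.

\emph{Step 1. If $K$ is any finite connected complex and $g\colon K\to\tau Z$ satisfies $p(\alpha'g)=0$, then $\alpha'g=0$.}

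Lift $g$ to the base component $S$ of $\fib(p\alpha')$. The space $S$ satisfies the hypotheses of Lemma \ref{extend}. So $g$ extends to a map $\bar g\colon X\to\tau Z$ from a test complex, with $p(\alpha'\bar g)=0$. By (\ref{hyp}) and the injectivity just noted, $\alpha'\bar g=0$. Hence $\alpha'g=0$.

\emph{Step 2. We have $\alpha'g=0$ for every finite connected $K$ and every $g\colon K\to\tau Z$.}

We may assume that $K$ has one vertex and based attaching maps, and we induct on the number of cells. Write $K=K'\cup_\psi e^n$. By induction $\alpha'g$ is trivial on $K'$. So it is the composite of the pinch map with some $\xi\in\pi_n(\tau Y)$.

For $i\geq0$ put $K_i=K'\cup_{p^i\psi}e^n$; if $n=1$, this means $K_i=K'\vee S^1$. There is a map $K_i\to K$ that is the identity on $K'$ and has degree $p^i$ on the last cell. Let $\alpha_i\in[K_i,\tau Y]$ be the pullback of $\alpha'g$, and let $I$ be the image of $(\Sigma\psi)^*\colon[\Sigma K',\tau Y]\to\pi_n(\tau Y)$. By the Puppe sequence, $\alpha_i$ is the class of $p^i\xi$ in the subgroup
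\[
\pi_n(\tau Y)/p^iI\ \subset\ [K_i,\tau Y].
\]
Since $\xi$ is $p$-torsion, $\alpha_i=0$ for large $i$. If $\alpha_{i+1}=0$, then $p^{i+1}\xi\in p^{i+1}I\subset p^iI$. So $p\alpha_i=0$, and Step 1 gives $\alpha_i=0$. By downward induction, $\alpha'g=\alpha_0=0$.

\emph{Step 3. The map $\alpha$ is null.}

A map into the $p$-completion $Y^\wedge_p$ is null if it is null on all finite subcomplexes \cite{Sullivan}. By Step 2, the composite $\tau Z\to Z\to Y\to Y_p^\wedge$ is therefore null. The fibre of $\tau Z\to Z$ is the connected rational space $\Omega Z_\Q$, so $\tau Z\to Z$ is a mod $p$ homology isomorphism. It follows that $Z\to Y\to Y_p^\wedge$ is null.

If the homotopy groups of $Y$ are finite, then $Y\simeq Y_p^\wedge$. If $Z$ is the localization of a finite complex, then $[Z,Y]$ is a finitely generated $\Z_{(p)}$-module, and it injects into its $p$-completion $[Z,Y_p^\wedge]$. In either case $\alpha=0$.
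\end{proof}

\section{Classification of the gauge groups}\label{secclass}

We first recall the argument of \cite[Lemma 3.1]{T2}. Let $f$ be a map into a $p$-local double loop space with $p^ef=0$. If $\min(\nu_p(k),e)=\min(\nu_p(l),e)$, then $l\equiv uk\pmod{p^e}$ for some integer $u$ prime to $p$. The $u$-th power map of the target is an equivalence, so
\begin{equation}\label{suff}
\fib(kf)\simeq\fib(lf).
\end{equation}
Note also that homotopy equivalent loop spaces have the same numbers $n_X$, since an equivalence can be made based by a translation.

\begin{proof}[Proof of Theorem \ref{thmS4}]
By Lang \cite{Lang}, $\G_k(S^4)\simeq\fib(k\partial)$. Localize at $p$, so that $\partial$ has order $p^e$ with $e=\nu_p(N)$. The condition is sufficient by (\ref{suff}).

Suppose that it is not necessary. By (\ref{suff}) we then have $\fib(p^i\partial)\simeq\fib(p^{i'}\partial)$ for some $i<i'\leq e$. Lemma \ref{count} shows that $\alpha=p^i\partial$ satisfies (\ref{hyp}). So $p^i\partial=0$ by Proposition \ref{detect}, which contradicts $i<e$.
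\end{proof}

We return to $5$-manifolds. The map $s\colon Q\to S^4$ of Section \ref{secdecomp} is a double suspension. Put
\[
\partial_x=s^*\circ\partial\colon G\longrightarrow\Omega^4B\longrightarrow\Map^*(Q,B).
\]
Lang's theorem and the naturality of the evaluation fibration give $\G_{kx}(Q)\simeq\fib(k\partial_x)$. The next lemma says that the new factor $\HH_x$ contributes no new numerical invariant.

\begin{lemma}\label{orders}
For any $R$ and for $j=0,1$, the order of $\Omega^j\partial_x$ equals the order of $x\otimes\Omega^j\partial$ in $H\otimes[\Omega^jG,\Omega^{j+3}G]$. The order of $\Omega^j\delta_x$ divides it.
\end{lemma}

\begin{proof}
If $c_i\neq0$, there is a fibre sequence $\Omega^{j+3}G\xrightarrow{c_i}\Omega^{j+3}G\xrightarrow{q^*}\Omega^j\Map^*(Q_i,B)$. Hence $k\Omega^j\partial_x=0$ if and only if, for every $i$, there is a map $\theta_i$ with $kx_i\Omega^j\partial=c_i\theta_i$. This description is also correct when $c_i=0$, and it proves the first claim.

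Suppose that such maps $\theta_i$ exist. Since $\Omega\theta_i$ is a loop map and $c_i\iota_i\colon S^1\to A$ is null, we have
\[
kx_i\,(\Omega^{j+1}\partial\circ\Omega^j\iota_i^*)=\Omega\theta_i\circ(c_i\,\Omega^j\iota_i^*)=0.
\]
Summing over $i$ gives $k\Omega^j\delta_x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmclass}]
Let $j=0$ in (a) and $j=1$ in (b). Take $R=\Z_{(p)}$ and put $e=\nu_p(d_j(x))$. By Lemma \ref{lens} and the hypotheses, $\Omega^j\lambda_M^*$ is null. Theorem \ref{thmgeneral} therefore gives
\begin{equation}\label{three}
\Omega^j\G_{kx}(M)\simeq\fib(k\Omega^j\partial_x)\times\fib(k\Omega^j\delta_x)\times\Omega^j\Map^*(V,G).
\end{equation}
In case (a) the source of $\Omega^j\partial_x$ is the localization of a finite complex, and in case (b) its target has finite homotopy groups. In both cases the order of the localized map is the $p$-part of the order of the integral map. So by Lemma \ref{orders}, $\Omega^j\partial_x$ has order exactly $p^e$, and $p^e\Omega^j\delta_x=0$. Sufficiency now follows from (\ref{suff}) and (\ref{three}).

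For necessity, it remains to exclude an equivalence when $k=p^i$ and $l=p^{i'}$ with $i<i'\leq e$. Suppose that one exists, and apply $n_X$ to (\ref{three}) for a test complex $X$. All three factors are positive integers. By Lemma \ref{count}, none of them decreases on passing from $k$ to $l$. Their product is unchanged, so each factor is unchanged.

Lemma \ref{count}, applied to the first factor, now shows that $\alpha=p^i\Omega^j\partial_x$ satisfies (\ref{hyp}). Both $G$ and $\Omega G$ are simply connected, so Proposition \ref{detect} gives $\alpha=0$. This contradicts $i<e$.
\end{proof}

\end{document}
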